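\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\findemo}{\hfill $\Box$ \vspace{1.5 ex}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{ALMOST MAXIMAL REAL ALGEBRAIC SURFACES WITH POSITIVE SIGNATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viro's conjecture, which extends Ragsdale's conjecture from plane curves to
surfaces, predicted that $b_1(\R X)\le h^{1,1}(X)$ for every simply connected
real algebraic surface. It is false, and Brugall\'e's curves give double planes
for which $b_1/h^{1,1}$ tends to $\frac76$. We construct simply connected
surfaces for which this ratio is asymptotically at least $\frac32$. They are
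given by two explicit equations and have positive signature. Their Chern slopes
$c_1^2/c_2$ are dense in $[2,\frac{13}{5}]$, and the total Betti number of their
real part is within $8$ of the Smith--Thom bound.
\end{abstract}

\section{Introduction}

A \textit{real algebraic surface} is a nonsingular complex projective surface
$X$ with an antiholomorphic involution. The fixed point set $\R X$ is its
\textit{real part}. Betti numbers $b_i$ are taken with coefficients in
$\Z/2\Z$, and $b_*$ is their sum. We write $\sigma=\frac13(c_1^2-2c_2)$ for the
signature of $X$, and call $c_1^2/c_2$ its \textit{slope}. The two basic
restrictions on $\R X$ are the Smith--Thom and Comessatti inequalities (see
\cite{DK}, \cite{Kha}):
$$b_*(\R X)\le b_*(X)\quad\textrm{and}\quad |\chi(\R X)-1|\le h^{1,1}(X)-1.$$
The surface is \textit{maximal} if the first one is an equality. For a simply
connected surface they imply
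\begin{equation}\label{classical}
b_1(\R X)\le h^{1,1}(X)+h^{2,0}(X).
\end{equation}

How large can $b_1(\R X)$ really be? O.~Viro conjectured that the term
$h^{2,0}$ is superfluous. For double planes, this is a form of Ragsdale's
conjecture on the ovals of the branch curve. I.~Itenberg disproved both
conjectures (\cite{I1}, \cite{I2}). E.~Brugall\'e \cite{Bru} then showed that
(\ref{classical}) is asymptotically sharp for double planes, where it allows
$b_1/h^{1,1}$ to approach $\frac76$. Together with a construction of F.~Bihan
\cite{Bih}, his curves also give surfaces in $\C P^3$ with ratio $\frac98$ in the
limit. As far as we know, $\frac76$ is the largest asymptotic value in the
literature.

By (\ref{classical}), a much larger ratio requires $h^{2,0}/h^{1,1}$, or
equivalently the slope, to be large. Double planes of high degree have slope
close to $\frac12$, and surfaces of high degree in $\C P^3$ have slope close to
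$1$. Positive signature means slope greater than $2$, and the
Bogomolov--Miyaoka--Yau inequality says that the slope is at most $3$. Simply
connected surfaces in this last range were first found by B.~Moishezon and
M.~Teicher \cite{MT} and by Z.~Chen \cite{Che}. X.~Roulleau and G.~Urz\'ua
\cite{RU} proved that their slopes are dense in $[2,3]$.

The results we know about real structures in this range suggest small real
parts. V.~Kharlamov and Vik.~Kulikov \cite{KK} constructed a surface of slope
$3$ with no real structure, and another one with real structures but no maximal
one. They also proved that no surface of general type with slope $3$ and
$h^{2,0}\le3$ is maximal. We are not aware of an earlier family of surfaces with
slope bounded below by a constant greater than $2$, with $c_2\to\infty$, and with
$b_*(\R X)/b_*(X)\to1$.

Our main result gives such families, with a bounded Smith--Thom defect.

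\begin{thm}\label{main}
Let $\rho\in[2,\frac{13}{5}]$. There is a sequence $(X_k)$ of simply connected
minimal real surfaces of general type, with positive signature, such that
$c_2(X_k)\to\infty$, $c_1^2(X_k)/c_2(X_k)\to\rho$, and
$$b_*(\R X_k)\ge b_*(X_k)-8,\qquad
\liminf_{k\to\infty}\frac{b_1(\R X_k)}{h^{1,1}(X_k)}\ge\frac{1+\rho}{5-\rho}.$$
For $\rho=\frac{13}{5}$, the last quantity is $\frac32$.
\end{thm}
\textit{Proof. }This is Corollary \ref{limit}.\findemo

The surfaces are $(\Z/2\Z)^2$-covers of a rational surface. We do not use
patchworking. The topology of the real part is bounded from below by applying
Smith's inequality to the covering group acting on $\R X$. This group turns out
to have exactly $b_*(X)-8$ fixed points, and all of them are real.

The separate ingredients are classical. Abelian covers branched along
arrangements were used by F.~Hirzebruch \cite{Hir} to obtain large slopes. Their
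general theory is in \cite{Cat} and \cite{Par}, and real structures on them are
studied in \cite{KK}. Chebyshev polynomials were used by S.~Chmutov \cite{Chm} to
produce many singular points. Counting fixed points to measure homology is
familiar from the small covers of M.~Davis and T.~Januszkiewicz \cite{DJ}.

The theorem has three limitations. Our surfaces are not hypersurfaces, so they do
not settle the question left open in \cite{Bru} on the asymptotically maximal
Betti numbers of surfaces in $\R P^3$. We do not know whether $8$ can be replaced
by $0$. Nor do we know whether $\frac32$ is optimal; the upper bound is $2$.

The plan is the following. In section \ref{covers} we recall the invariants of
bidouble covers and bound the topology of their real parts from below. In section
\ref{construct} we construct the surfaces and prove Theorem \ref{main}, assuming
that they are simply connected. This property is proved in section \ref{pi1}. In
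section \ref{applications} we draw the consequences for Viro's conjecture.

\section{Real bidouble covers}\label{covers}

Let $S$ be the blow-up of $\C P^1\times\C P^1$, with its standard real structure,
at $\beta$ distinct real points. Then
$$\chi(S)=4+\beta\quad\textrm{and}\quad\chi(\R S)=-\beta.$$
Let $f_1$ and $f_2$ be real rational functions on $S$ such that none of $f_1$,
$f_2$, $f_1f_2$ is a square in $\C(S)$. Denote by $\pi:X\to S$ the normalization
of $S$ in the field $\C(S)(w_1,w_2)$, where
$$w_1^2=f_1,\qquad w_2^2=f_2.$$
The group $G=(\Z/2\Z)^2$ acts on $X$ by changing the signs of $w_1$ and $w_2$,
with quotient $S$. The real form $\R(S)(w_1,w_2)$ defines a real structure $c$ on
$X$ which commutes with $G$. Hence $g\circ c$ is a real structure for each
$g\in G$. We denote its real part by $\R_gX$.

The \textit{color} of an irreducible curve $C\subset S$ is
$(\mathrm{ord}_Cf_1,\mathrm{ord}_Cf_2)$ modulo $2$. The colors $(1,0)$, $(0,1)$
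and $(1,1)$ are called \textit{red}, \textit{blue} and \textit{green}. The color
of an exceptional curve is the sum of the colors of the curves through its
center, counted with their multiplicities. The branch curve $B$ of $\pi$ is the
union of the curves of nonzero color.

\begin{defi}
The cover $\pi$ is called admissible if
\begin{itemize}
\item the irreducible components of $B$ are nonsingular and rational,
\item every singular point of $B$ is a real point at which exactly two components
meet, transversally, and these components have different colors.
\end{itemize}
In this case, $s$ denotes the number of components of $B$ and $\nu$ the number of
its nodes.
\end{defi}

\begin{lemma}\label{complex}
If $\pi$ is admissible, then $X$ is nonsingular, $2K_X=\pi^*(2K_S+B)$, and
$$c_1^2(X)=(2K_S+B)^2,\qquad c_2(X)=\nu+4(\chi(S)-s).$$
\end{lemma}
\textit{Proof. }Over a nonsingular point of $B$, the cover consists locally of
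two copies of $(x,y)\mapsto(x^2,y)$. The two colors at a node generate $G$, so
over a node the cover is $(x,y)\mapsto(x^2,y^2)$. Thus $X$ is nonsingular, and the
formulas for $K_X$ and $c_1^2$ follow from the ramification formula. We have
$\chi(B)=2s-\nu$, and therefore
$$c_2(X)=4(\chi(S)-2s+\nu)+2(2s-2\nu)+\nu=\nu+4(\chi(S)-s).$$
\findemo

We use Smith's inequality in the following form (see \cite{Bre}, chapter III). If
$F$ is the fixed point set of a smooth involution of a closed manifold $M$, whose
components may have different dimensions, then $b_*(F)\le b_*(M)$.

\begin{lemma}\label{real}
If $\pi$ is admissible, then $b_*(\R_gX)\ge\nu$ for every $g\in G$. For at least
one $g\in G$, we also have
$$b_1(\R_gX)\ge\frac{\nu+\beta}{2}.$$
\end{lemma}
\textit{Proof. }A node of $B$ is real and has a single preimage. This preimage is
therefore fixed by $G$ and by $g\circ c$. The group $G$ has no other fixed point
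in $X$. So $G$ acts on the closed surface $\R_gX$ with exactly $\nu$ fixed
points. Let $g_1$ and $g_2$ generate $G$, and let $F$ be the fixed point set of
$g_1$ in $\R_gX$. Smith's inequality for $g_1$ acting on $\R_gX$, and then for
$g_2$ acting on $F$, gives
$$b_*(\R_gX)\ge b_*(F)\ge\nu.$$

Consider now the semi-algebraic map $\bigsqcup_{g\in G}\R_gX\to\R S$ induced by
$\pi$. Its fiber over a point $p$ is the set of pairs $(g,x)$ with $\pi(x)=p$ and
$g(c(x))=x$. The set $\pi^{-1}(p)$ is one $G$-orbit and is preserved by $c$. So,
for each $x$ in it, the number of suitable $g$ is the order of the stabilizer of
$x$. Every fiber thus has exactly four elements, and additivity of the Euler
characteristic gives
$$\sum_{g\in G}\chi(\R_gX)=4\chi(\R S)=-4\beta.$$
Choose $g$ with $\chi(\R_gX)\le-\beta$. Then
$2b_1(\R_gX)=b_*(\R_gX)-\chi(\R_gX)\ge\nu+\beta$.\findemo

\section{Construction of real surfaces with positive signature}\label{construct}

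Fix an integer $k\ge1$ and an odd integer $t\ge1$. Put
$$n=2k+1\quad\textrm{and}\quad a_i=\cos\frac{i\pi}{n}\quad(0\le i\le n).$$
Let $T$ be the Chebyshev polynomial defined by $T(\cos\theta)=\cos n\theta$. We
have $T(a_i)=(-1)^i$. The roots of $T'$ are $a_1,\ldots,a_{2k}$, and they are
simple. The roots of $T^2-1$ are $a_0=1$ and $a_n=-1$, which are simple, and
$a_1,\ldots,a_{2k}$, which are double.

Let $P$ be a real polynomial of degree $t$ with $t$ distinct roots in
$(-1,1)\setminus\{a_1,\ldots,a_{2k}\}$. In affine coordinates $(u,v)$ on
$\C P^1\times\C P^1$, define
\begin{equation}\label{equations}
\begin{aligned}
f_1&=(u-1)\,T'(u)\,\bigl(T(u)+T(v)\bigr),\\
f_2&=(u-1)\,T'(v)\,P(v).
\end{aligned}
\end{equation}

Let $Z$ be the closure of the curve $T(u)+T(v)=0$. It contains the line $u+v=0$.
It also contains, for each odd $m$ with $0<m<n$, the ellipse
$$C_m:\quad u^2+v^2-2a_muv=1-a_m^2,$$
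which is parametrized by $\bigl(\cos(\theta+\frac{m\pi}{n}),\cos\theta\bigr)$.
Comparing degrees, we see that $Z$ is reduced and is the union of these $k+1$
curves.

The degrees of $f_1$ in $u$ and $v$ are $2n$ and $n$. Those of $f_2$ are $1$ and
$2k+t$. So the union $\Delta$ of the zeros and poles of $f_1$ and $f_2$ has the
following $5k+t+4$ components:
\begin{itemize}
\item in red, the $k+1$ components of $Z$ and the lines $u=a_i$ with
$1\le i\le2k$,
\item in blue, the lines $v=a_j$ with $1\le j\le2k$, the $t$ lines $P(v)=0$, and
the line $u=\infty$,
\item in green, the lines $u=1$ and $v=\infty$.
\end{itemize}
In the coordinates $(\arccos u,\arccos v)$, the curve $Z$ and the lines $u=a_i$
and $v=a_j$ form part of the reflection tiling of the plane by isosceles right
triangles.

\begin{lemma}\label{singular}
All singular points of $\Delta$ are real. With $1\le i,j\le2k$, they are the
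following.
\begin{itemize}
\item[(a)] The $2k^2$ points $(a_i,a_j)$ with $i+j$ odd. These are ordinary
quadruple points, with three red branches and one blue branch, all real.
\item[(b)] The $k$ points $(1,a_j)$ with $j$ odd. At each of them a nonsingular
red branch is simply tangent to the green line $u=1$, and a blue line is
transverse to both.
\item[(c)] The point $O=(\infty,\infty)$. It is an ordinary multiple point with
$n$ red branches, one blue branch and one green branch.
\item[(d)] $4k+t+1$ nodes whose two branches have the same color.
\item[(e)] $2k^2+4k+1+t(4k+2)$ nodes whose two branches have different colors.
\end{itemize}
\end{lemma}
\textit{Proof. }An affine point of $Z$ is singular if and only if
$T'(u)=T'(v)=0$. This gives the points $(a_i,a_j)$ with $i+j$ odd. The tangent
cone there is $T''(a_i)x^2+T''(a_j)y^2=0$, and the two coefficients have opposite
signs. This proves (a).

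We next intersect $Z$ with the affine lines of $\Delta$, using the list of the
roots of $T^2-1$.
\begin{itemize}
\item Apart from points of type (a), the line $u=a_i$ meets $Z$ once,
transversally. The point is $(a_i,1)$ if $i$ is odd and $(a_i,-1)$ if $i$ is
even.
\item Apart from points of type (a), the line $v=a_j$ meets $Z$ once,
transversally. The point is $(1,a_j)$ if $j$ is odd and $(-1,a_j)$ if $j$ is
even.
\item The line $u=1$ meets $Z$ with multiplicity two at the points $(1,a_j)$ with
$j$ odd, and transversally at $(1,-1)$. This proves (b).
\item If $P(d)=0$, then $|T(d)|<1$. So the line $v=d$ meets $Z$ transversally at
$n$ real points, none of which lies on a vertical line of $\Delta$.
\end{itemize}

The curve $Z$ meets the two lines at infinity only at $O$. In the coordinates
$x=1/u$ and $y=1/v$, its tangent cone at $O$ is $x^n+y^n=0$. This proves (c).

All other singular points are nodes. Those of type (d) are the $2k$ red points of
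$Z$ of the form $(a_i,\pm1)$, the $2k+t$ blue points on $u=\infty$, and the green
point $(1,\infty)$. Those of type (e) are the $2k^2$ points $(a_i,a_j)$ with
$i+j$ even, the $2k$ points $(\pm1,a_j)$ with $j$ even, the $2k$ points
$(a_i,\infty)$, the point $(1,-1)$, and $2n$ points on each of the $t$ lines
$P(v)=0$.\findemo

Let $S$ be the surface obtained by blowing up once each point of type (a), (b),
(c) or (d). Let $\pi:X_{k,t}\to S$ be the bidouble cover defined by
(\ref{equations}). Since there are both red and blue curves, none of $f_1$,
$f_2$, $f_1f_2$ is a square. We will use the next proposition, whose proof is
postponed to section \ref{pi1}.

\begin{prop}\label{simply}
The surface $X_{k,t}$ is simply connected.
\end{prop}

\begin{lemma}\label{admissible}
The cover $\pi:X_{k,t}\to S$ is admissible, and
$$\beta=2k^2+5k+t+2,\qquad \chi(S)-s=2,\qquad \nu=10k^2+5k+1+t(4k+2).$$
\end{lemma}
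\textit{Proof. }The value of $\beta$ is read from Lemma \ref{singular}. An
exceptional curve of type (a) is green. Those of types (b), (c) and (d) have
color zero; for (c) we use that $n$ is odd. So $B$ is the union of the proper
transform of $\Delta$ and of $2k^2$ exceptional curves. All these curves are
nonsingular and rational, and
$$s=2k^2+5k+t+4=\chi(S)-2.$$

Over a point of type (a), the curve $B$ has four real nodes. At each of them the
green exceptional curve meets a red or a blue curve. Over a point of type (b) it
has one real node, with a red and a green branch. It has no singular point over
the points of types (c) and (d). Adding the nodes of type (e), we get
$$\nu=8k^2+k+\bigl(2k^2+4k+1+t(4k+2)\bigr).$$
\findemo

\begin{lemma}\label{chern}
The surface $X_{k,t}$ is minimal of general type, and
$$\begin{aligned}
c_2&=10k^2+5k+9+t(4k+2),\\
c_1^2&=26k^2-29k+3+t(8k-2),\\
\sigma&=2k^2-13k-5-2t.
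\end{aligned}$$
\end{lemma}
\textit{Proof. }By Lemmas \ref{complex} and \ref{admissible}, we have
$c_2=\nu+8$.

Let $V$ and $H$ be the classes of a vertical and a horizontal line. Let $E_O$ be
the exceptional curve over $O$. Let $E$ be the sum of the $2k^2+k$ exceptional
curves of types (a) and (b), and $E'$ the sum of those of type (d). The class of
$\Delta$ is $(4k+3)V+(4k+t+2)H$. The exceptional curves of type (a) belong to
$B$, so
$$\begin{aligned}
B&=(4k+3)V+(4k+t+2)H-3E-(n+2)E_O-2E',\\
2K_S+B&=(4k-1)V+(4k+t-2)H-E-nE_O.
\end{aligned}$$
Hence
$$c_1^2=2(4k-1)(4k+t-2)-(2k^2+k)-(2k+1)^2.$$
This is the stated value, and it is positive. The value of $\sigma$ follows.

It remains to show that $2K_S+B$ is nef. Consider the divisors
$$\sum_{i=0}^{2k}\{u=a_i\}+n\{v=\infty\}\quad\textrm{and}\quad
\sum_{j=0}^{2k}\{v=a_j\}+n\{u=\infty\}$$
on $\C P^1\times\C P^1$. Both have class $n(V+H)$, multiplicity $n$ at $O$, and
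multiplicity one at each point of type (a) or (b). On the blow-up at the points
of types (a), (b) and (c), their proper transforms have class
$$N=n(V+H-E_O)-E$$
and have no common component. So $N$ is nef, and it remains nef when pulled back
to $S$. Finally,
$$2K_S+B=N+(2k-2)V+(2k+t-3)H$$
is a sum of nef classes.\findemo

\begin{prop}\label{betti}
The surface $X_{k,t}$ has Hodge number
$$h^{1,1}=4k^2+9k+7+t(2k+2),$$
and it has a real structure such that
$$b_*(\R X_{k,t})\ge b_*(X_{k,t})-8\quad\textrm{and}\quad
b_1(\R X_{k,t})\ge6k^2+5k+2kt+\frac{3(t+1)}{2}.$$
\end{prop}
\textit{Proof. }By Proposition \ref{simply}, we have $b_*(X_{k,t})=c_2=\nu+8$ and
$h^{1,1}=\frac12(c_2-\sigma)$. The two inequalities are those of Lemma
\ref{real}, with the values of $\nu$ and $\beta$ given by Lemma
\ref{admissible}.\findemo

We can now deduce the main theorem.

\begin{cor}\label{limit}
Let $\rho\in[2,\frac{13}{5}]$, and define $\tau\in[0,+\infty]$ by
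$\rho=\frac{13+4\tau}{5+2\tau}$. Choose odd integers $t_k\ge1$ with
$t_k/k\to\tau$ and $t_k/k^2\to0$. For $k$ large, the surfaces $X_k=X_{k,t_k}$,
with the real structures of Proposition \ref{betti}, satisfy Theorem \ref{main}.
\end{cor}
\textit{Proof. }By Lemma \ref{chern}, we have $\sigma(X_k)\sim2k^2$, and the slope
tends to $\frac{26+8\tau}{10+4\tau}=\rho$. The lower bound for $b_1/h^{1,1}$ given
by Proposition \ref{betti} tends to
$\frac{3+\tau}{2+\tau}=\frac{1+\rho}{5-\rho}$.\findemo

\section{The fundamental group}\label{pi1}

Put $U=(\C P^1\times\C P^1)\setminus\Delta\subset\C^2$, and regard $U$ also as an
open subset of $S$. Let $\Pi$ be the quotient of $\pi_1(U)$ by the normal
subgroup generated by
\begin{itemize}
\item the meridians of the exceptional curves of types (b), (c) and (d),
\item the squares of the meridians of the components of $B$.
\end{itemize}
Killing the first family gives $\pi_1(S\setminus B)$. The kernel of the monodromy
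$\pi_1(S\setminus B)\to G$ is the fundamental group of
$X_{k,t}\setminus\pi^{-1}(B)$. The elements of the second family and their
conjugates are precisely the meridians of $\pi^{-1}(B)$ in this kernel. So there
is an exact sequence
\begin{equation}\label{exact}
1\to\pi_1(X_{k,t})\to\Pi\to G\to1.
\end{equation}
We will show that $\Pi$ has at most four elements. We use the Zariski--van Kampen
method for the projection to the $v$-axis, following the real picture as one does
for real line arrangements (see \cite{Ran}).

Let $\Sigma\subset(-1,1)$ be the set of roots of $T'P$. The polynomial
$f_1(\cdot,v)$ has degree $2n$ and constant leading coefficient. Its roots are
distinct unless $T(v)=\pm1$. So $U$ is a locally trivial fibration over
$\C\setminus(\Sigma\cup\{\pm1\})$. We call the fibers over this set
\textit{regular}. The inclusion in $U$ of the part lying over the disk
$D=\{|v|<2\}$ is a homotopy equivalence.

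Choose $R$ such that all roots of $f_1(\cdot,v)$ satisfy $|u|<R$ when $v\in D$,
and put
$$\Omega=\{|u|\ge R\}\times(D\setminus\Sigma)\subset U.$$
All base points will lie on the section $u=-\mathrm{i}R$. Let $z\in\Pi$ be the
class of the counterclockwise circle $|u|=R$. Its inverse is a meridian of the
line $u=\infty$, so $z^2=1$.

\begin{lemma}\label{central}
The element $z$ is central in $\Pi$, and every meridian of a line $v=d$ with
$d\in\Sigma$ is equal to $z$. The fundamental group of any regular fiber surjects
onto $\Pi$.
\end{lemma}
\textit{Proof. }The group $\pi_1(\Omega)$ is the product of $\Z$, generated by
the circle $|u|=R$, and of a free group generated by loops $y_d$ in the section
around the points $d\in\Sigma$. The point $(\infty,d)$ is of type (d), and
$z^{-1}y_d$ is a meridian of its exceptional curve. So $y_d=z$ in $\Pi$.

The group $\pi_1(U)$ is generated by the fundamental group of a regular fiber and
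by loops in the section. In $\Pi$ these loops are powers of $z$, and $z$ lies in
the fiber. This proves the last assertion.

Let $d$ be a root of $P$. The roots of $f_1(\cdot,d)$ are distinct, so over a
small punctured disk around $d$ the fibration is trivial, compatibly with the
section. Hence $y_d=z$ commutes with the fundamental group of a nearby fiber, and
therefore with all of $\Pi$. Finally, every meridian of a line $v=d$ with
$d\in\Sigma$ is conjugate to $y_d$, so it is equal to $z$.\findemo

Loops in the section are thus central. So we may move the base point along the
section without specifying a path.

Let $v=\cos\theta$ with $0<\theta<\pi$. The $2n$ roots of $f_1(\cdot,v)$ are then
real. They are given by the following analytic functions of $v$, which we call
\textit{strands}:
$$u=a_i\quad(0\le i\le2k),\qquad
u=\cos\Bigl(\theta+\frac{m\pi}{n}\Bigr)\quad(m\textrm{ odd},\ -n<m\le n).$$
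For $0<m<n$, the strands of indices $m$ and $-m$ are the two halves of the
ellipse $C_m$. The strand of index $n$ is the line $u=-v$.

Suppose $v\notin\Sigma$. To each strand we attach the loop in the fiber that goes
straight from $-\mathrm{i}R$ towards the root, turns once counterclockwise around
it, and comes back. We call its class in $\Pi$ the \textit{generator} of the
strand at $v$. These $2n$ elements generate $\Pi$, their squares are trivial, and
their product in a suitable order is $z$.

\begin{lemma}\label{strands}
The generator of a strand does not depend on $v\in(-1,1)\setminus\Sigma$.
\end{lemma}
\textit{Proof. }It is enough to compare the two sides of a point $d\in\Sigma$. We
join them by a small half-circle in the $v$-plane. The generator of a strand that
meets no other strand at $v=d$ does not change.

By Lemma \ref{singular}, strands meet only at points of types (a) and (b). Let
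$p=(u_p,d)$ be such a point. Take a bidisk $|u-u_p|\le\delta$,
$|v-d|\le\varepsilon$, with $\varepsilon\ll\delta\ll1$. Join it to the section by
the segments from $(-\mathrm{i}R,v)$ to $(u_p-\mathrm{i}\delta,v)$. These
segments lie in $U$ for $0<|v-d|\le\varepsilon$. Let $\Pi_p$ be the image in
$\Pi$ of the fundamental group of the complement of $\Delta$ in the bidisk.

For a strand through $p$, the generators on the two sides of $d$ are meridians of
the same local branch. So they are conjugate in $\Pi_p$, and it suffices to prove
that $\Pi_p$ is abelian.

The group $\Pi_p$ is generated by the generators $x_1,\ldots,x_r$ of the strands
through $p$, taken on one side of $d$, and by a meridian of the line $v=d$. This
meridian is $z$. For $\lambda$ large and $\eta$ small, the torus
$$|u-u_p|=\lambda\eta,\qquad|v-d|=\eta$$
is disjoint from $\Delta$. One of its factors surrounds all the strands through
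$p$, and the other is a meridian of $v=d$. Its diagonal is a small circle in a
line through $p$ that is not tangent to $\Delta$, so it is a meridian of the
exceptional curve over $p$. With a suitable numbering of the strands, this
meridian is therefore
$$e=x_1\cdots x_rz.$$

If $p$ is of type (b), then $r=2$ and $e=1$. So
\begin{equation}\label{tangency}
x_1=x_2z,
\end{equation}
and $\Pi_p$ is abelian.

If $p$ is of type (a), then $r=3$ and $e^2=1$. Since $p$ is an ordinary multiple
point, the local complement of $\Delta$ is homotopy equivalent to an oriented
circle bundle over the punctured exceptional curve, with fiber $e$. So $e$ is
central in $\Pi_p$. Then $x_1x_2=ezx_3$ is a product of commuting elements with
trivial squares, and $(x_1x_2)^2=1$. As $x_1^2=x_2^2=1$, the elements $x_1$ and
$x_2$ commute. The group $\Pi_p$ is generated by $x_1$, $x_2$, $e$ and $z$, so it
is abelian.\findemo

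\noindent\textit{Proof of Proposition \ref{simply}. }Let $\gamma$ be the
generator of the strand $u=1$, and let $m$ be odd with $0<m<n$. The strand of
index $-m$ touches the line $u=1$ at the point $(1,a_m)$, which is of type (b). By
(\ref{tangency}) and Lemma \ref{strands}, its generator is $\gamma z$.

When $v$ tends to $1$, the two strands of $C_m$ and the strand $u=a_m$ tend to the
point $(a_m,1)$. This point is a node of type (d). Its local fundamental group is
abelian, and the product of the meridians of the two branches is trivial in
$\Pi$. For $v$ close to $1$, the generators of the three strands are local
meridians, joined to the base point by a common path. They are thus all equal to
$\gamma z$. The same argument at the node $(a_{n-m},-1)$ shows that the generator
of the strand $u=a_{n-m}$ is $\gamma z$ too.

Every integer between $1$ and $2k$ has the form $m$ or $n-m$ with $m$ odd. So all
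the generators, except possibly that of $u=-v$, belong to the subgroup generated
by $\gamma$ and $z$. The last one belongs to it as well, because the product of
all the generators is $z$. Hence $\Pi$ is generated by two commuting elements with
trivial squares, and has at most four elements. By (\ref{exact}), the group
$\pi_1(X_{k,t})$ is trivial.\findemo

\section{Applications to Viro's conjecture}\label{applications}

We first write out the case $t=1$ of Lemma \ref{chern} and Proposition
\ref{betti}.

\begin{prop}\label{explicit}
For every $k\ge1$, the surface $X=X_{k,1}$ is simply connected and minimal of
general type, with
$$b_*(X)=10k^2+9k+11,\quad h^{1,1}(X)=4k^2+11k+9,\quad\sigma(X)=(2k+1)(k-7).$$
It has a real structure such that
$$b_*(\R X)\ge b_*(X)-8\quad\textrm{and}\quad
b_1(\R X)\ge h^{1,1}(X)+2(k+1)(k-3).$$
\end{prop}
\findemo

These surfaces contradict Viro's conjecture for $k\ge4$, and have positive
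signature for $k\ge8$. They also show that the signature of a real surface is not
bounded above by any function of its Smith--Thom defect $b_*(X)-b_*(\R X)$.

To measure how far the conjecture is from being true, put
$$\kappa=\limsup_{h^{1,1}(X)\to\infty}\frac{b_1(\R X)}{h^{1,1}(X)},$$
where $X$ ranges over all simply connected real algebraic surfaces. By
\cite{Bru}, the same quantity equals $\frac76$ for double planes, and lies between
$\frac98$ and $\frac54$ for surfaces in $\C P^3$.

\begin{cor}
We have $\frac32\le\kappa\le2$. Moreover, every simply connected real surface with
$\sigma(X)\le0$ satisfies $b_1(\R X)<\frac32h^{1,1}(X)$.
\end{cor}
\textit{Proof. }The lower bound follows from Proposition \ref{explicit}. A simply
connected surface has $c_2=2+2h^{2,0}+h^{1,1}$ and $\sigma=2+2h^{2,0}-h^{1,1}$.
The Bogomolov--Miyaoka--Yau inequality $3\sigma\le c_2$ gives $h^{2,0}<h^{1,1}$.
The condition $\sigma\le0$ gives $h^{2,0}<\frac12h^{1,1}$. In both cases we
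conclude with (\ref{classical}).\findemo

The ratio reached here is thus larger than any that surfaces in $\C P^3$ of high
degree can have. Any further improvement of the lower bound for $\kappa$ must also
come from surfaces with positive signature.

\end{document}
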